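# Loop Homotopy Algebras up to Field Redefinitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a decomposition theorem for $IBL_\infty$-algebras with finite-dimensional cohomology. It shows that every such algebra whose pairing is non-degenerate on cohomology is, up to a contractible summand, the loop homotopy algebra of a BV action. We then determine the $IBL_\infty$-morphisms between loop homotopy algebras. On minimal models, every isomorphism is a field redefinition composed with homotopically trivial automorphisms, and every morphism is the projection onto a decoupled sector. Hence two closed string field theories on one background are related by a field redefinition if and only if there is any $IBL_\infty$-morphism between them. Finally we show that, after adding one free field and its antifield, the quantum theory is determined by its tree-level minimal model.

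## I. Introduction and Summary

The vertices of Zwiebach's closed string field theory (SFT) solve the quantum BV master equation [2] and thereby define a loop homotopy algebra [3]. At tree level, such theories are classified by the decomposition theorem, which splits a homotopy algebra into a minimal and a contractible part [4, 5].

Münster and Sachs [1] carried this over to the quantum theory by viewing loop homotopy algebras as special $IBL_\infty$-algebras. They concluded that two closed SFTs with the same background and the same S-matrix are $IBL_\infty$-isomorphic. An $IBL_\infty$-morphism, however, has components with several outputs. It does not respect products of observables, so it is in general not a field redefinition.

Later work has supplied sufficient conditions for the existence of a field redefinition.

- Two choices of geometric string vertices are related by a canonical transformation [6, 7].
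- The minimal model is an effective action [8, 9]. Doubek, Jurčo and Pulmann [10] connect it to the original action by a canonical transformation.
- Cattaneo and Mnev [11] show that the BV pushforward is a quasi-isomorphism of complexes.
- Jurčo, Pulmann and Zika propose Lagrangian relations as morphisms [12] and construct spans between theories with isomorphic effective actions [13].

The homotopy theory of $IBL_\infty$-algebras was developed separately in [14, 15, 16]. To our knowledge, these works leave open whether $IBL_\infty$-equivalence identifies physically different actions, and what a general $IBL_\infty$-morphism between two actions is. We settle both questions. The results are as follows.

1. **Normal form (Theorem 1).** The decomposition theorem is extended to general $IBL_\infty$-algebras, with an additional splitting inside the minimal model. In the non-degenerate case all interactions with several outputs can be removed.
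2. **Morphisms (Theorems 2 and 3).** Isomorphisms of minimal loop homotopy algebras are homotopic to field redefinitions. A morphism $A\to B$ exists exactly when the effective action of $B$ is a decoupled summand of that of $A$.
3. **Uniqueness (Theorem 4).** On a fixed background, the equality of S-matrices assumed in [1] is weakened to the existence of any $IBL_\infty$-morphism. The conclusion is strengthened to equivalence by a field redefinition. The condition is also necessary.
4. **Loop corrections (Theorem 5).** After adding a free field–antifield pair, only the one-loop obstruction to quantization survives, and any two quantizations of the original theory become equivalent.

Several of our tools are borrowed. The weight grading is that of [9], and the generating functions for morphisms are those of [17]. Lemma 2 is the Goldman–Millson argument [18]. Hamilton and Lazarev [19] compare symplectic and general $C_\infty$-algebras in a similar way. Theorem 1 is modelled on Weinstein's splitting theorem [20]. The closest precursor of Lemma 3(b) is Pridham's comparison of non-degenerate quantizations with de Rham cohomology [21]. His operators need not annihilate $1$, and it is this requirement that produces the action here.

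All statements concern formal power series. We assume finite-dimensional BRST cohomology. The state space may be infinite-dimensional, subject to the bounds of Section II A.

## II. The Homotopy Algebra in Operator Form

### A. State spaces

We work over $\mathbb C$. A *state space* $A$ is a $\mathbb Z$-graded vector space with a homogeneous basis $e_i$. Each $e_i$ has a level $N_i\in\mathbb N$. The number of basis vectors at level $N$ is finite, and is $O(e^{\epsilon N})$ for every $\epsilon>0$.

A tensor is *damped* if
$$|t_{i_1\dots i_n}|\le Ce^{-\epsilon(N_{i_1}+\dots+N_{i_n})}$$
for some $C,\epsilon>0$. A matrix is *admissible* if it is the sum of a damped matrix and a level-preserving matrix whose entries are $O(e^{\epsilon N})$ for every $\epsilon>0$.

Admissible matrices are closed under products. Damped tensors are closed under permutations and tensor products, under the action of an admissible matrix on one index, and under contraction of two indices with an admissible matrix. All these sums converge absolutely, because exponential decay dominates subexponential growth. At each order we use only finitely many such operations.

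The conditions are empty if $\dim A<\infty$. In general they are hypotheses, modelled on vertices with stubs on a background with discrete spectrum.

### B. Algebras and morphisms

We use the transpose of the coalgebra description of [1]. Let $\mathcal O(A)$ be the graded algebra of formal series in $\hbar$ and the coordinates $x^i$, with damped coefficient tensors. Put $p_i=\hbar\partial_i$. Let $\mathcal W(A)$ be the algebra of normal ordered series in $x,p,\hbar$, again with damped coefficients. Commutators in $\mathcal W(A)$ are divisible by $\hbar$, so we have Lie algebras
$$\mathfrak w(A)=\hbar^{-1}\mathcal W(A),\qquad \mathfrak{coder}(A)=\{X\in\mathfrak w(A):X(1)=0\}.$$
A monomial $\hbar^{g-1}x^kp^n$ represents an operation of genus $g$ with $k$ inputs and $n$ outputs. It lies in $\mathfrak{coder}(A)$ if $n\ge1$.

Give $x$ and $p$ *weight* one and $\hbar$ weight two. A subscript $m$ denotes the part of weight $m$, and a subscript $+$ the part of positive weight. Elements of $\mathfrak w_+$ can be exponentiated on the weight completion of $\mathcal O[\hbar^{-1}]$, and the Baker–Campbell–Hausdorff (BCH) series converges in $\mathfrak w_+$.

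**Definition 1.** An *$IBL_\infty$-algebra* on $A$ is an operator of degree one
$$D=\delta+D_+,\qquad \delta=d+\hbar\Delta,\qquad \Delta=\tfrac12\pi^{ij}\partial_i\partial_j,$$
with $D^2=0$. Here $d$ is a linear vector field, the matrices $d$ and $\pi$ are admissible, and $D_+\in\mathfrak{coder}(A)_+$.

As in [1], operations without inputs are allowed. Only the tree-level tadpole is excluded.

We always assume that a gauge can be fixed. This means that the basis splits $A$ into subcomplexes $H\oplus U$, where $\dim H<\infty$, $d|_H=0$, and $dh+hd=1$ on $U$ for an admissible $h$. In finite dimensions such a basis always exists. Let $\pi_H$ be the component of $\pi$ in $S^2H$. The algebra is *non-degenerate* if $\pi_H$ is invertible, and *minimal* if $U=0$.

Let $B$ be a second state space, with coordinates $y$ and momentum variables $q$. Consider series of degree zero
$$f(x,q)=\langle Lx,q\rangle+\tfrac12\gamma^{ij}q_iq_j+f_{\ge3}(x,q),\qquad f(x,0)=0,$$
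where $L$ and $\gamma$ are admissible, and $f_{\ge3}$ is a damped series in $x,q,\hbar$ of weight at least three. Define
$$F_f:\mathcal O(B)\to\mathcal O(A),\qquad (F_f\varphi)(x)=e^{f(x,\hbar\partial_y)/\hbar}\varphi(y)\big|_{y=0}.$$
This is the transpose of a cohomomorphism of [1] without a classical background shift. Its weight zero part is $L^*e^\Gamma$, where $\Gamma=\frac\hbar2\gamma^{ij}\partial_i\partial_j$. We call such a $\Gamma$ a *Gaussian*.

**Definition 2.** A *morphism* $A\to B$ is a map $F=F_f$ with $D_AF=FD_B$. It is a *quasi-isomorphism* if $L$ is one, and an *isomorphism* if $L$ has an admissible inverse. A *field redefinition* is an isomorphism with $f$ linear in $q$, that is, a substitution $y=\Phi(x,\hbar)$.

The following standard facts are proved in the appendix.

**Lemma 1.** *The maps $F_f$ are closed under composition, and their linear parts compose. Those for which $L$ has an admissible inverse are exactly the operators $L^*e^Xe^\Gamma$ with $X\in\mathfrak{coder}_+$ of degree zero. Their inverses have the same form.*

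### C. Loop homotopy algebras

Suppose that $\pi$ has an admissible inverse $\omega$, and that $H\perp U$. Define the antibracket by
$$\Delta(RR')=\Delta(R)R'+(-1)^{|R|}R\,\Delta(R')+(-1)^{|R|}\{R,R'\}.$$
The vector fields $X_R=\{R,\cdot\}$ form a Lie subalgebra $\mathfrak{ham}(A)\subset\mathfrak{coder}(A)$. The field $X_R$ vanishes only if $R\in\mathbb C[[\hbar]]$.

**Definition 3.** A *loop homotopy algebra* is an $IBL_\infty$-algebra of this kind with $D=\delta+X_S$, where $S$ has degree zero and weight at least three.

The kinetic term is encoded in $d$, and $S$ is taken modulo constants. The equation $D^2=0$ is the quantum master equation $\delta(S)+\frac12\{S,S\}=0$. A field redefinition between loop homotopy algebras preserves products and $D$, and hence the antibracket. It is therefore a canonical transformation.

Regarding $R\in\mathcal O$ as a multiplication operator, we have
$$[D,R]=D(R)+(-1)^{|R|}\hbar X_R,\qquad [D,X_R]=X_{D(R)}.\tag{1}$$
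The first identity restates the definition of the antibracket. The second follows from it and $[D,[D,R]]=0$. Both hold in particular for $D=\delta$.

## III. Decomposition Theorem for $IBL_\infty$-Algebras

### A. Reduction to a subalgebra

**Lemma 2.** *Let $\mathfrak s\subset\mathfrak g\subset\mathfrak w_+$ be graded Lie subalgebras, each the product of its weight spaces. Let $E\in\delta+\mathfrak w_+$ have degree one, square to zero, and normalize $\mathfrak s$ and $\mathfrak g$. Suppose that $(\mathfrak g/\mathfrak s,[\delta,\cdot])$ is acyclic. Let $D,D'$ have degree one and square to zero.*

*(a) If $D\in E+\mathfrak g$, then $e^XDe^{-X}\in E+\mathfrak s$ for some $X\in\mathfrak g$ of degree zero.*

*(b) If $D,D'\in E+\mathfrak s$ and $e^XD=D'e^X$ with $X\in\mathfrak g$ of degree zero, then $e^X=e^Ze^{[D,Y]}$ with $Z\in\mathfrak s$ of degree zero and $Y\in\mathfrak g$ of degree $-1$.*

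*Proof.* (a) Suppose that $D=E+a+b$, with $a\in\mathfrak s$ and with $b\in\mathfrak g$ of weight at least $m$. This holds for $m=1$. Modulo $\mathfrak s$, the weight $m$ part of $D^2=0$ is $[\delta,b_m]=0$. By acyclicity, $b_m\equiv[\delta,X_m]$ modulo $\mathfrak s$ for some $X_m\in\mathfrak g_m$. Conjugation by $e^{X_m}$ changes $D$ by $-[\delta,X_m]$ plus terms of higher weight. This advances the induction, and the product of the $e^{X_m}$ converges.

(b) Suppose that $X$ has weight at least $m$. The weight $m$ part of $D'-D\in\mathfrak s$ is $-[\delta,X_m]$. Hence $X_m=Z_m+[\delta,Y_m]$ with $Z_m\in\mathfrak s_m$ and $Y_m\in\mathfrak g_m$. Make the replacements
$$e^X\to e^{-Z_m}e^Xe^{-[D,Y_m]},\qquad D'\to e^{-Z_m}D'e^{Z_m}.$$
The hypotheses persist because $[D,Y_m]$ commutes with $D$, and the new $X$ has weight at least $m+1$. Thus the original operator is
$$e^X=(e^{Z_1}e^{Z_2}\cdots)(\cdots e^{[D,Y_2]}e^{[D,Y_1]}).$$
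Now apply BCH to each factor, using $[[D,Y],[D,Y']]=[D,[Y,[D,Y']]]$. ∎

The next lemma supplies the acyclic quotients. The differential is $\delta$ on functions and $[\delta,\cdot]$ on operators. It preserves weight.

**Lemma 3.**

*(a) There is a Gaussian $\Gamma$ with $e^\Gamma\delta e^{-\Gamma}=d+\hbar\Delta_H$. For this operator, $\mathcal O(A)/\mathcal O(H)$ and $\mathfrak{coder}(A)/\mathfrak{coder}(H)$ are acyclic. For a loop homotopy algebra, $\Gamma$ involves only $U$, and both quotients are acyclic for $\delta$ itself.*

*(b) Let $A=B\oplus C$ be finite-dimensional and $\delta=\hbar\Delta_B+\hbar\Delta_C$, with $\pi_B$ invertible. Let $\mathfrak j\subset\mathfrak w(A)$ be the annihilator of $\mathcal O(B)$. Then $\mathfrak w(A)/\mathfrak w(C)$ and $\mathfrak j/\mathfrak{coder}(C)$ are acyclic.*

*(c) For a loop homotopy algebra, $\mathfrak{coder}(A)/\mathfrak{ham}(A)$ is acyclic.*

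*Proof.* (a) On functions and on normal ordered symbols, $d$ acts as a derivation. It preserves the span of the $x$ and the span of the $p$ separately. The $U$-parts of these spans are contracted by $h$ and its transpose, with the appropriate signs. Extend these contractions to a derivation $\sigma$ of symbols that vanishes on the $H$-variables.

The anticommutator of $\sigma$ with the action of $d$ counts the $U$-variables. Also, $\sigma$ anticommutes with the action of $\Delta_H$. Dividing $\sigma$ by the number of $U$-variables therefore contracts both quotients.

Since $\delta^2=0$, the tensor $\pi-\pi_H$ is $d$-closed. Each of its terms has an index in $U$. The same contraction gives a Gaussian with $[d,\Gamma]=\hbar(\Delta-\Delta_H)$. Constant coefficient operators commute, so
$$e^\Gamma\delta e^{-\Gamma}=\delta-[d,\Gamma]=d+\hbar\Delta_H.$$
If $H\perp U$, then $\Gamma$ involves only $U$. In that case $e^\Gamma$ fixes $\mathcal O(H)$ and commutes with $\mathfrak{coder}(H)$.

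(b) The derivation $[\hbar\Delta_B,\cdot]$ of $\mathcal W(B)$ acts on generators by
$$x^i\mapsto\pm\pi_B^{ij}p_j,\qquad p_i\mapsto0.$$
The span $V$ of the generators is therefore an acyclic complex. The symmetrization isomorphism $\prod_nS^nV[[\hbar]]\to\mathcal W(B)$ commutes with any derivation that preserves $V$. Hence
$$\mathcal W(B)=\mathbb C[[\hbar]]\oplus M[[\hbar]],\qquad M=\prod_{n\ge1}S^nV,$$
as complexes, and $M$ is contractible by a weight-preserving homotopy.

The algebra $\mathfrak j$ consists of the symbols in which each monomial contains a momentum of $C$. With completed tensor products over $\mathbb C[[\hbar]]$, we thus have
$$\mathfrak w(A)=\mathcal W(B)\otimes\mathfrak w(C),\qquad\mathfrak j=\mathcal W(B)\otimes\mathfrak{coder}(C).$$
Both quotients are tensor products with $M[[\hbar]]$, and so are contractible.

(c) First let $A=H$. Put $\mathfrak z=\hbar^{-1}\mathbb C[[\hbar]]$ and $\mathfrak t=\hbar^{-1}\mathcal O\oplus\mathfrak{ham}$. By (1), $\mathfrak t$ is a subcomplex of $\mathfrak w$, with
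$$[\delta,\hbar^{-1}R+X_{R'}]=\hbar^{-1}\delta(R)+X_{(-1)^{|R|}R+\delta(R')}.$$
If the right side lies in $\mathfrak z$, then $R=(-1)^{|R'|}\delta(R')$ up to a constant. In that case
$$\hbar^{-1}R+X_{R'}\equiv(-1)^{|R'|}[\delta,\hbar^{-1}R']\pmod{\mathfrak z}.$$
So $\mathfrak t/\mathfrak z$ is acyclic. By (b) with $C=0$, the complex $\mathfrak w/\mathfrak z$ is acyclic too. Hence so is $\mathfrak w/\mathfrak t\cong\mathfrak{coder}/\mathfrak{ham}$.

For general $A$, part (a) and (1) show that the inclusions $\mathfrak{ham}(H)\subset\mathfrak{ham}(A)$ and $\mathfrak{coder}(H)\subset\mathfrak{coder}(A)$ are quasi-isomorphisms. The claim follows from the case $A=H$. ∎

### B. Decomposition theorem

**Theorem 1.** *Let $(A,D)$ be an $IBL_\infty$-algebra. Write $H=B\oplus C$, where $B$ is the image of $\pi_H:H^*\to H$. There is an isomorphism with linear part $1$ that takes $D$ to*
$$d+e^{-S/\hbar}\,(\hbar\Delta_B+K)\,e^{S/\hbar}.\tag{2}$$
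*Here $d$ involves only $U$. The function $S\in\mathcal O(H)$ has degree zero and weight at least three. The operator $K\in\mathfrak w(C)_+$ has degree one, and*
$$K^2=0,\qquad(\hbar\Delta_B+K)\big(e^{S/\hbar}\big)=0.$$
*If $A$ is non-degenerate, then $K=0$. In this case $A$ is isomorphic to the direct sum of $(U,d)$ and a minimal loop homotopy algebra.*

*Proof.* By Lemma 3(a) we may assume that $\delta=d+\hbar\Delta_H$. Apply Lemma 2(a) with
$$E=\delta,\qquad\mathfrak g=\mathfrak{coder}(A)_+,\qquad\mathfrak s=\mathfrak{coder}(H)_+.$$
This takes $D$ to $d+D_H$, where $D_H$ is a minimal algebra on $H$. Its weight zero part is $\hbar\Delta_B$, and $\pi_B$ is invertible.

Next apply Lemma 2(a) to $D_H$ with
$$E=\hbar\Delta_B,\qquad\mathfrak g=\mathfrak w(H)_+,\qquad\mathfrak s=\mathfrak w(C)_+.$$
Lemma 3(b) gives the required acyclicity. We obtain $e^XD_He^{-X}=\hbar\Delta_B+K$. Since $K$ anticommutes with $\Delta_B$, we have $K^2=0$.

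The operator $e^X$ need not fix $1$, so it need not be a morphism. However, $\mathfrak w_+$ is the vector space direct sum of the subalgebras $(\hbar^{-1}\mathcal O)_+$ and $\mathfrak{coder}_+$. Solving the BCH formula weight by weight gives $e^X=e^{S/\hbar}e^{X'}$ with $X'\in\mathfrak{coder}(H)_+$. Therefore
$$e^{X'}D_He^{-X'}=e^{-S/\hbar}(\hbar\Delta_B+K)e^{S/\hbar}.$$
This proves (2). The left side annihilates $1$, which gives the master equation.

If $C=0$, then $\mathfrak w(C)$ is concentrated in degree zero, so $K=0$. The last operator then equals $\hbar\Delta_H+X_S$. ∎

In the non-degenerate case, the existence of a cyclic action is thus a consequence of $D^2=0$. Some hypothesis of this kind is needed. Take coordinates $x,y$ of degree zero and $\theta$ of degree $-1$, and let $D=\hbar y\,\partial_x\partial_\theta$. Here $\delta=0$, so conjugation by $e^X$ does not change the weight one part. A Gaussian only adds a third order term. The operation with two outputs therefore cannot be removed.

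### C. Minimal model

For a loop homotopy algebra, $U$ can be split off by a field redefinition. This is due to [10]. We include the short proof because we need it for damped vertices.

**Proposition 1.** *A loop homotopy algebra can be brought by a field redefinition to the form $\delta+X_{\tilde S}$ with $\tilde S\in\mathcal O(H)$.*

*Proof.* Apply Lemma 2(a) to $\mathfrak{ham}(H)_+\subset\mathfrak{ham}(A)_+$ with $E=\delta$. The quotient is acyclic by (1) and Lemma 3(a). ∎

We call $\tilde S$ an *effective action*, and $D_H=\hbar\Delta_H+X_{\tilde S}$ a *minimal model*. A further Gaussian on $U$ takes $D$ to $d+D_H$. In this form the linear inclusion $H\to A$ and the projection $A\to H$ are quasi-isomorphisms.

Consequently, a morphism between two loop homotopy algebras exists if and only if one exists between their minimal models. The same holds for quasi-isomorphisms.

## IV. Uniqueness of SFT

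### A. Isomorphisms

Let $F:A\to B$ be a morphism of minimal algebras. The weight zero part of $D_AF=FD_B$ gives $\Delta_AL^*=L^*\Delta_B$, that is,
$$L\pi_AL^T=\pi_B.\tag{3}$$

An automorphism $e^{[D,Y]}$ is homotopically trivial. Indeed, the path of automorphisms $e^{t[D,Y]}$ starts at the identity and has the exact derivative $[D,Ye^{t[D,Y]}]$.

**Theorem 2.** *Every isomorphism $F:A\to B$ of minimal loop homotopy algebras factors as*
$$F=\Phi\circ e^{[D_B,Y]}\circ e^{[D_B,Y_0]}.$$
*Here $\Phi:A\to B$ is a field redefinition, and $Y\in\mathfrak{coder}(B)_+$ and the linear vector field $Y_0$ have degree $-1$.*

*Proof.* Let $L^*e^\Gamma$ be the weight zero part of $F$. By (3), $L$ is symplectic. Hence $D'=(L^*)^{-1}D_AL^*$ is a loop homotopy algebra on $B$.

We first remove the Gaussian. We have
$$[\hbar\Delta,x^j\partial_i]=\pm\hbar\,\pi^{jk}\partial_k\partial_i,$$
and $\pi$ is invertible. So $\Gamma=[\hbar\Delta,Y_0]$ for a linear vector field $Y_0$ of degree $-1$. Then $[D_B,Y_0]=\Gamma+V$ with $V\in\mathfrak{coder}_+$. Its exponential exists, since $\Gamma$ is nilpotent on each weight space.

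The operator $G_t=e^{t(\Gamma+V)}e^{-t\Gamma}$ solves
$$\dot G_t=G_t\,e^{t\Gamma}Ve^{-t\Gamma}.$$
The last factor lies in $\mathfrak{coder}_+$ and is polynomial in $t$ in each weight. Thus $G_1\in\exp\mathfrak{coder}_+$. It follows that $e^{[D_B,Y_0]}=G_1e^\Gamma$ is an automorphism of $D_B$ with weight zero part $e^\Gamma$.

By Lemma 1 we can now write
$$(L^*)^{-1}Fe^{-[D_B,Y_0]}=e^X,\qquad X\in\mathfrak{coder}(B)_+,$$
and $e^XD_B=D'e^X$. Apply Lemma 2(b) to $\mathfrak{ham}(B)_+\subset\mathfrak{coder}(B)_+$ with $E=\hbar\Delta$, using Lemma 3(c). It gives $e^X=e^Ze^{[D_B,Y]}$ with $Z$ a Hamiltonian vector field. Put $\Phi=L^*e^Z$. ∎

In particular, the effective action is unique up to field redefinitions. It agrees, up to a field redefinition, with any minimal loop homotopy algebra quasi-isomorphic to $A$, such as the Feynman graph model of [1].

### B. General morphisms

**Theorem 3.**

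*(a) Let $F:A\to B$ be a morphism of minimal $IBL_\infty$-algebras, with $B$ non-degenerate. Then $A$ is isomorphic to a direct sum $(B\oplus C,D_B+D_C)$ in such a way that $F$ becomes the projection onto $B$.*

*(b) Let $A$ and $B$ be loop homotopy algebras. A morphism $A\to B$ exists if and only if a field redefinition takes $\tilde S_A$ to*
$$\tilde S_B(x_B)+S_C(x_C)$$
*for some minimal loop homotopy algebra $C$.*

*Proof.* (a) By (3), the map $s=\pi_AL^T\pi_B^{-1}$ is a right inverse of $L$. Identify $B$ with $s(B)$, and put $C=\ker L$. The identity $\pi_AL^T=s\pi_B$ says that $\pi_A$ has no mixed component. So $\Delta_A=\Delta_B+\Delta_C$, and $L$ is the projection.

Let $f(x,q_B)$ generate $F$. Let $G$ be the operator on $\mathcal O(A)$ generated by
$$f(x,q_B)+\langle x_C,q_C\rangle.$$
It has linear part $1$, so it is invertible, and it restricts to $F$ on $\mathcal O(B)$. The operator $D=G^{-1}D_AG$ therefore restricts to $D_B$ on $\mathcal O(B)$. Its weight zero part is still $\hbar\Delta_A$. Hence
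$$D\in E+\mathfrak j_+,\qquad E=D_B+\hbar\Delta_C.$$

The operator $E$ squares to zero. It preserves $\mathcal O(B)$, so it normalizes the annihilator $\mathfrak j$. It also normalizes $\mathfrak{coder}(C)$. By Lemmas 2(a) and 3(b), there is $X\in\mathfrak j_+$ with
$$e^XDe^{-X}=D_B+D_C,\qquad D_C\in\hbar\Delta_C+\mathfrak{coder}(C)_+.$$
Squaring gives $D_C^2=0$. Since $e^{-X}$ is the identity on $\mathcal O(B)$, the isomorphism $Ge^{-X}$ still restricts to $F$.

(b) Pass to minimal models. Given a morphism, apply (a). Since $\pi_A$ is invertible, so is $\pi_C$. By Theorem 1 we may take $C$ to be a loop homotopy algebra. Theorem 2 then replaces the isomorphism with $B\oplus C$ by a field redefinition. Conversely, the projection $B\oplus C\to B$ is a morphism because $D_C(1)=0$. ∎

A Maurer–Cartan element with vanishing classical part is a morphism from the zero space. By (b), a loop homotopy algebra has one if and only if $H=0$. The necessity of this condition was found in [22]. Its sufficiency is an exception to the non-existence claim in [1, Sec. V B]. The argument there takes the induced inverse symplectic form to be non-zero, which fails when $H=0$.

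### C. Uniqueness theorem

**Theorem 4.** *For loop homotopy algebras $(A,D)$ and $(A',D')$ the following are equivalent.*

*(i) There is a quasi-isomorphism $A\to A'$.*

*(ii) There are morphisms $A\to A'$ and $A'\to A$.*

*(iii) The effective actions are related by a field redefinition.*

*If both theories have the same state space, $d$ and $\omega$, these are also equivalent to each of the following.*

*(iv) There is a morphism $A\to A'$.*

*(v) $D$ and $D'$ are related by a field redefinition.*

*Proof.* By Section III C, (iii) implies (i) and (ii).

Conversely, (3) shows that every morphism of minimal loop homotopy algebras has a surjective linear part. Under (ii), or under (iv) on a fixed background, we have $\dim H=\dim H'$. The induced morphism $H\to H'$ is then an isomorphism. Under (i) it is an isomorphism by definition. In each case Theorem 2 gives (iii).

Now assume (iii) on a fixed background. Apply Proposition 1 to both theories with the same splitting $H\oplus U$. The field redefinition on $H$, extended by the identity on $U$, gives (v). Finally, (v) implies (iv). ∎

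Theorems 1 and 4 together give a bijection
$$\frac{\{\text{non-degenerate }IBL_\infty\text{-algebras}\}}{\text{quasi-isomorphisms}}\;\cong\;\frac{\{\text{minimal quantum BV actions}\}}{\text{field redefinitions}}.\tag{4}$$

There is also an infinitesimal version.

**Corollary 1.** *For a loop homotopy algebra and every $n$, the map $R\mapsto X_R$ induces an isomorphism*
$$H^n\big(\mathcal O(A)/\mathbb C[[\hbar]],D\big)\cong H^{n+1}\big(\mathfrak{coder}(A),[D,\cdot]\big).$$

*Proof.* By (1) it suffices to show that $\mathfrak{coder}/\mathfrak{ham}$ is acyclic for $[D,\cdot]$. The lowest weight term of a cocycle is $[\delta,\cdot]$-closed, and hence $[\delta,\cdot]$-exact by Lemma 3(c). Subtracting the corresponding $[D,\cdot]$-coboundary raises the weight. The iteration converges. ∎

Allowing vertices with several outputs therefore creates no new deformations of closed SFT, and trivializes none of the existing ones.

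## V. Classification of Loop Corrections

We now ask how much of the right side of (4) is fixed at tree level.

### A. Fixed tree-level action

Let $H$ be a finite-dimensional odd symplectic space. Let $S_0$ be independent of $\hbar$, of degree zero and at least cubic, with $\{S_0,S_0\}=0$. A *quantization* of $S_0$ is a minimal loop homotopy algebra with $S\equiv S_0$ modulo $\hbar$. Put
$$\nabla=e^{-S_0/\hbar}\,\hbar\Delta\,e^{S_0/\hbar}=\hbar\Delta+X_{S_0}+\Delta(S_0),\qquad\rho=e^{(S-S_0)/\hbar}\in1+\mathcal O_+.$$
The master equation becomes the linear equation $\nabla\rho=0$, and $D=\rho^{-1}\circ\nabla\circ\rho$.

It is a standard principle that exact changes of a half-density come from canonical transformations [10, 13]. We need the following form of it, which is Moser's argument [23].

**Lemma 4.** *Let $\rho_t$ be quantizations with $\hbar\dot\rho_t=\nabla(R_t\rho_t)$, where $R_t$ has degree $-1$ and weight at least three. Suppose both are polynomial in $t$ in each weight. Then $D_t=\Phi_tD_0\Phi_t^{-1}$, where $\dot\Phi_t=-X_{R_t}\Phi_t$ and $\Phi_0=1$.*

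*Proof.* The action changes at the rate $\hbar\dot\rho_t/\rho_t=D_t(R_t)$. By (1), $\dot D_t=[D_t,X_{R_t}]$. So $\Phi_t^{-1}D_t\Phi_t$ is constant. The flow exists because $X_{R_t}$ has positive weight. ∎

Elements of degree $-1$ have no constant term, so $\nabla$-coboundaries of degree zero have positive weight. Let $P(S_0)$ be the set of classes in $H^0(\mathcal O(H),\nabla)$ with non-zero weight zero part, modulo multiplication by $\mathbb C[[\hbar]]^\times$. Let $\mathrm{Aut}(S_0)$ be the group of $\hbar$-independent formal symplectomorphisms that preserve $S_0$.

**Proposition 2.** *The quantizations of $S_0$ modulo field redefinitions are in bijection with $P(S_0)/\mathrm{Aut}(S_0)$.*

*Proof.* First consider field redefinitions equal to the identity modulo $\hbar$. Rescaling $\rho$ does not change $D$. If $\rho'=\rho+\nabla R$, apply Lemma 4 with $\rho_t=\rho+t\nabla R$ and $R_t=\hbar R/\rho_t$. This gives a field redefinition of the required kind.

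Conversely, the logarithm of such a field redefinition is a symplectic vector field divisible by $\hbar$. By the formal Poincaré lemma it equals $-\hbar X_R$ for some $R$. Solve $\dot\rho_t=\nabla(R\rho_t)$ with $\rho_0=\rho$. By Lemma 4, $\rho_1$ describes the transformed theory, and $\rho_1-\rho$ is exact. The classes for these restricted field redefinitions are therefore the points of $P(S_0)$.

A general field redefinition between quantizations reduces modulo $\hbar$ to an element of $\mathrm{Aut}(S_0)$. It remains to check that this group acts on quantizations. Conjugating $D$ by one of its elements gives a square-zero operator $\hbar\Delta+V$, with $V$ a vector field of positive weight and $V\equiv X_{S_0}$ modulo $\hbar$. Both this operator and $\hbar\Delta$ are derivations of the antibracket, so $V$ is Hamiltonian. ∎

Without ghosts, this is the formal analogue of the classification of a function together with a volume form [24].

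### B. Adding a free field

A *free pair* $T$ has an even coordinate $y$ and an odd coordinate $\theta$, with $|y|+|\theta|=-1$ and $D_T=\hbar\,\partial_y\partial_\theta$. It has neither a kinetic term nor interactions.

We call $S_0$ *unimodular* if the one-loop equation
$$\Delta(S_0)+\{S_0,S_1\}=0$$
has an $\hbar$-independent solution $S_1$. In general there are further obstructions to quantization at higher loop orders. Braun and Lazarev [25] showed that unimodularity suffices for odd doubles, and obtained related results for certain tensor products. After adding $T$ it suffices for every theory.

**Theorem 5.** *Regard $S_0$ as an action on $H\oplus T$ that does not depend on $y$ and $\theta$.*

*(a) It has a quantization on $H\oplus T$ if and only if it is unimodular on $H$. In that case one quantization is*
$$S=S_0+\hbar S_1-\hbar\,\theta y\Big(\Delta(S_1)+\tfrac12\{S_1,S_1\}\Big).\tag{5}$$

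*(b) Any two quantizations on $H\oplus T$ with $\partial_\theta S|_{y=\theta=0}=0$ are related by a field redefinition.*

*Proof.* We have $\nabla=\nabla_H+\hbar\,\partial_y\partial_\theta$. For $a,b$ independent of $\theta$, define
$$\kappa(a+\theta b)=\theta\int_0^ya\,dy,\qquad\Pi(a+\theta b)=\theta\,b|_{y=0}.$$
The operator $\kappa$ has degree $-1$ and weight two, and it anticommutes with $\nabla_H$. Moreover,
$$\partial_y\partial_\theta\,\kappa(a+\theta b)=a,\qquad\kappa\,\partial_y\partial_\theta(a+\theta b)=\theta(b-b|_{y=0}).$$
Hence
$$\nabla\kappa+\kappa\nabla=\hbar(1-\Pi).\tag{6}$$

(a) Restricting the one-loop equation to $y=\theta=0$ shows that unimodularity is necessary.

Conversely, choose $S_1$ on $H$ with $S_1(0)=0$, and put $\alpha=\Delta(e^{S_1})$. The one-loop equation says that $\nabla e^{S_1}=\hbar\alpha$. Since $\nabla^2=0$, it follows that $\nabla\alpha=0$. Also $\Pi\alpha=0$, so (6) gives $\nabla\kappa\alpha=\hbar\alpha$. Thus
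$$\rho=e^{S_1}-\kappa\alpha=e^{S_1}\Big(1-\theta y\big(\Delta(S_1)+\tfrac12\{S_1,S_1\}\big)\Big)$$
is $\nabla$-closed. Taking the logarithm and using $\theta^2=0$ gives (5).

(b) The hypothesis says that $\Pi\rho=\Pi\rho'=0$. Put $\tau=\rho'-\rho$. Then $\hbar\tau=\nabla\kappa\tau$ by (6). Since $\tau$ has positive weight, $\kappa\tau$ has weight at least three. Apply Lemma 4 with $\rho_t=\rho+t\tau$ and $R_t=\kappa\tau/\rho_t$. ∎

The condition in (b) holds for (5), and for every quantization on $H$ extended trivially to $T$. Together with Theorem 4, this gives the following.

**Corollary 2.** *Let two loop homotopy algebras $A,A'$ have tree-level effective actions that are related by a formal symplectomorphism. Then $A\oplus T$ and $A'\oplus T$ are quasi-isomorphic. On a fixed background they are related by a field redefinition. Their effective action can be taken to be (5), which has no vertices of genus two or higher.*

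Up to the addition of free pairs, the classification (4) is thus the classification of unimodular tree-level minimal models.

### C. Illustration

Let $H$ have coordinates $x,\xi$ of degrees $0,-1$, with $\Delta=\partial_x\partial_\xi$ and $S_0=x^3/3$. Every function of degree zero is $\nabla$-closed, and
$$\nabla(\xi g)=\hbar g'+x^2g.$$
Modulo $\hbar$ this map is injective, with cokernel spanned by $1$ and $x$. So $H^0(\mathcal O,\nabla)$ is free over $\mathbb C[[\hbar]]$ on $1$ and $x$. By Proposition 2, every quantization is equivalent to one of
$$S_a=\tfrac13x^3+\hbar\log(1+ax),\qquad a\in\mathbb C[[\hbar]].$$

The group $\mathrm{Aut}(S_0)$ consists of the maps $(x,\xi)\mapsto(\zeta x,\zeta^{-1}\xi)$ with $\zeta^3=1$. If $a^3\ne b^3$, Theorem 4 shows that there is no $IBL_\infty$-morphism at all between $S_a$ and $S_b$.

By Corollary 2, all the $S_a$ become equivalent once $T$ is added. The free pair therefore cannot be omitted from that corollary. Taking $B=T$, we also see that the summand $C$ in Theorem 3 is not determined by $A$ and $B$ alone.

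## VI. Outlook

We have shown that, for loop homotopy algebras on a fixed background, $IBL_\infty$-equivalence is the same as equivalence under field redefinitions. The only other morphisms between minimal models forget a decoupled sector.

Several questions remain. In the degenerate case, which is relevant to the topological string, Theorem 1 gives a normal form, but we have not classified the pairs $(K,S)$. Backgrounds with continuous spectrum lie outside our hypotheses, and we have not verified the bounds of Section II A for a particular world sheet theory. We also do not know whether a free pair occurs in the cohomology of a string background. Finally, it would be interesting to find the analogue of Lemma 3(c) for the multi-trace vertices of open-closed SFT.

## Appendix: Proof of Lemma 1

All operators considered act by absolutely convergent contractions, so they are determined by their values on monomials. In particular, $F_f$ is characterized by the following identity of formal series in $q$:
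$$F_f\,e^{\langle y,q\rangle/\hbar}=e^{f(x,q)/\hbar}.$$

Let $X\in\mathfrak{coder}_+$ have degree zero and normal ordered symbol $X(x,p)$. Since $e^{-f/\hbar}p_ie^{f/\hbar}=p_i+\partial_if$, we have $e^{tX}e^{\langle x,q\rangle/\hbar}=e^{f(t)/\hbar}$, where
$$\dot f=\hbar X(x,p+\partial f)\cdot1,\qquad f(0)=\langle x,q\rangle.$$
The weight $m$ part of the right side involves only parts of $f$ of weight less than $m$. So the equation has a unique solution. Its terms of weight at least three are damped, and it vanishes at $q=0$ because $X(1)=0$.

For $m\ge3$, the weight $m$ part of $f(1)$ is $\hbar X_{m-2}(x,q)$ plus an expression in the lower components of $X$. Hence $X\mapsto f(1)$ is a bijection onto the generating functions with $L=1$ and $\gamma=0$.

For general invertible $L$ we have
$$F_f=L^*F_{f'}e^\Gamma,\qquad f'(y,q)=\langle y,q\rangle+f_{\ge3}(L^{-1}y,q).$$
This gives the form $L^*e^Xe^\Gamma$. Conjugation by $L^*$ or $e^\Gamma$ preserves $\mathfrak{coder}_+$, and conjugation by $L^*$ preserves Gaussians. Products and inverses therefore have the same form.

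Finally, let $f$ and $g$ be arbitrary generating functions for maps $A\to B\to C$, with coordinates $x,y,z$. Then
$$F_fF_g\varphi=e^{f(x,p_y)/\hbar}\,e^{g(y,p_z)/\hbar}\,\varphi(z)\big|_{y=z=0}.$$
Each of the two exponentials is a map of the above type on $A\oplus B\oplus C$, with unipotent linear part. So their product has a generating function. Setting $y,z,q_x,q_y$ to zero in it gives a generating function for $F_fF_g$. Its weight two part shows that the linear parts compose. ∎
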